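\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pt}{\mathsf{t}}
\newcommand{\SxSy}{\mathbf{S}_x\cdot\mathbf{S}_y}

\begin{document}

\title{N\'eel order in the S=1 bilinear-biquadratic Heisenberg model\\ up to the SU(3) point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the spin-1 model with bilinear coupling $-J_1$ and biquadratic coupling $-J_2$ has N\'eel order at low temperature in the entire quadrant $J_1\le0\le J_2$, in every dimension $d\ge3$. This includes the SU(3) antiferromagnet $J_1=0$ on the cubic lattice. The bounds on the temperature and the order parameter are explicit and uniform. The same argument gives nematic order for all $0\le J_1\le\frac12J_2$ and $d\ge3$. We combine infrared bounds with two operator inequalities, which control correlations up to distance six, and with a trial state whose energy is estimated through a random loop model.
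\end{abstract}

\section{Introduction}

\subsection{Historical setting}

The subject of this paper is long-range order for the spin-1 Hamiltonian
\begin{equation}\label{ham}
H_\Lambda=-\sum_{\{x,y\}\in\mathcal E}\Big(J_1\,\SxSy+J_2\,(\SxSy)^2\Big),
\end{equation}
where $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $L$ is even and $\mathcal E$ consists of the nearest neighbour pairs. At low temperature and for $d\geq3$, one expects N\'eel order when $J_1\le0\le J_2$ and nematic order when $0<J_1<J_2$; see \cite{HK} for simulations. The two regions meet on the half-line $J_1=0<J_2$, where the symmetry is enlarged to SU(3).

The rigorous results rest on the infrared bounds of Fr\"ohlich, Simon and Spencer \cite{FSS}. Dyson, Lieb and Simon \cite{DLS} adapted these to quantum systems and treated $J_1<0=J_2$. Kennedy, Lieb and Shastry \cite{KLS} strengthened the method by using a sum rule for the nearest neighbour correlation. For $J_2>0$, Tanaka, Tanaka and Idogaki \cite{TTI} obtained ground state order in parts of both regions.

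Ueltschi \cite{U} used random loops to prove nematic order for $0\le J_1\le\frac12J_2$, and N\'eel order for $J_1=0$, when $d\ge5$. For $d=3$ his criterion needs $J_1/J_2$ larger than about $0.45$. Betz, Klippel and Nauth \cite{BKN} widened the range of that method by optimising over combinations of sum rules. Lees \cite{L1} showed that nematic correlations do not decay for small negative $J_1$ when $d\ge6$.

Our starting point is the theorem of Lees \cite{L2}, which gives N\'eel order for $J_1\le0\le J_2$ provided that $-J_1/J_2>\alpha(d)$. There $\alpha(3)\approx0.46$, and $\alpha(d)$ tends to zero but is positive for each $d$. To our knowledge, no long-range order of either kind had been proved at or near $J_1=0$ in three dimensions.

\subsection{Main result}

We show that no condition on the ratio $-J_1/J_2$ is needed. Let $\langle\cdot\rangle_{\Lambda,\beta}$ be the Gibbs state of \eqref{ham}, and let $\|x\|$ be the graph distance from $x$ to the origin.

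\begin{main}
Let $d\ge3$ and $J=\max(J_2-2J_1,J_2)$. Suppose that $\beta J\ge10^4$, and let $L\to\infty$ through even values.
\begin{description}
\item[(a)] If $J_1\le0\le J_2$, then
\[
\liminf_{L\to\infty}\frac1{|\Lambda|}\sum_{x\in\Lambda}(-1)^{\|x\|}\langle S^3_0S^3_x\rangle_{\Lambda,\beta}\ge10^{-3}.
\]
\item[(b)] If $0\le J_1\le\frac12J_2$, then
\[
\liminf_{L\to\infty}\frac1{|\Lambda|}\sum_{x\in\Lambda}\Big\langle\big((S^3_0)^2-\tfrac23\big)\big((S^3_x)^2-\tfrac23\big)\Big\rangle_{\Lambda,\beta}\ge3\cdot10^{-4}.
\]
\end{description}
\end{main}

Part (a) replaces $\alpha(d)$ by $0$ for all $d\ge3$ and includes the endpoint. Through the representation in \cite{U}, part (b) gives macroscopic loops in Ueltschi's model with $\theta=3$, for all $u\in[0,\frac12]$ and $d\ge3$. The constants are far from optimal. We prove nothing for $J_2<0$, for $J_1>\frac12J_2$, or for $d=2$.

The difficulty is clearest at $J_1=0$, $d=3$. Let $\kappa_1$ be the nearest neighbour correlation, normalised as in Section \ref{sec model}. The two usual sum rules give order if $\kappa_1$ is below about $0.17$ or above about $0.55$. In the ground state, however, $\frac14\le\kappa_1\le\frac38$. We therefore use sum rules of longer range. They require lower bounds on more distant correlations in terms of $\kappa_1$, which we derive from operator inequalities. This lowers the threshold from $0.55$ to just below $0.325$, and a trial state is then good enough to cross it. A comparison between spin and quadrupole correlations carries the argument to $J_1\ne0$.

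The closest work in strategy is that of Chadha, Wang, Nosov, Scheer and Khalaf \cite{CWNSK}. They prove ground state N\'eel order for the spin-$\frac12$ square lattice antiferromagnet from general sum rules, positivity constraints and a variational energy, by means of a large semidefinite program. In the present model the constraints have a closed form, and the arithmetic can be checked by hand.

Section \ref{sec loops} treats the loop model and Section \ref{sec model} the quantum system. They are connected in Section \ref{sec rep}, which gives the energy estimate. The operator inequalities are proved in Section \ref{sec ineq} and the theorem in Section \ref{sec order}.

\section{The random loop model}\label{sec loops}

Throughout, $d\ge3$, $z=2d$, and $L\ge8$ is even. A configuration is an ordered pair $(M,M')$ of matchings of $(\Lambda,\mathcal E)$ that cover the same sites. The other sites are called \emph{vacant}. Together $M$ and $M'$ form disjoint loops, a common edge counting as a loop of length two. For $\lambda>0$, let $\PP$ be the probability measure with weights proportional to
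\[
\lambda^{|M|+|M'|}\,2^{\#\text{loops}}.
\]
For an edge $e=\{x,y\}$ put
\begin{gather*}
p=\PP(e\in M),\qquad \ell=\PP(e\in M\cup M'),\qquad s=\PP(x,y\text{ lie in the same loop}),\\
V=\PP(x,y\text{ are both vacant}),\qquad O=\PP(x,y\text{ are both covered}),\\
t=\lambda^2V,\qquad r=p/\lambda=p\sqrt{V/t}.
\end{gather*}
None of these depends on $e$. A site is covered with probability $zp$, and deleting a loop of length two shows that $\PP(e\in M\cap M')=2t$. Hence
\begin{equation}\label{basic}
\ell=2p-2t,\qquad O=V-1+2zp,\qquad O\ge s\ge\ell\ge p.
\end{equation}

\begin{lemma}\label{looplemma}
We have
\[
V\ge\frac{(1-zp)^2}{1-\ell},\qquad p\ge2t+\frac{2(z-2)t^2}{1-\ell}.
\]
\end{lemma}

\begin{proof}
Give each loop one of two colours, uniformly and independently. The coloured model has weights $\lambda^{|M|+|M'|}$ and a local constraint: each site is either vacant, or meets one edge of $M$ and one of $M'$ with the same colour.

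Take a reflection of the torus in a pair of planes that bisect edges. Let $\mathcal F$ record which bisected edges lie in $M$ and in $M'$, and their colours. Given $\mathcal F$, the two halves are independent and their laws are mirror images.

Let $F$ be a set of sites in one half, containing an endpoint of a bisected edge $e'$. The variable $\xi=\PP(F\text{ vacant}\mid\mathcal F)$ vanishes when $e'\in M\cup M'$. By Cauchy--Schwarz,
\[
\PP(F\text{ and its mirror image are vacant})=\mathbb E\,\xi^2\ge\frac{\PP(F\text{ vacant})^2}{1-\ell}.
\]
Taking $F$ to be one site gives the first claim. Taking two adjacent sites next to a plane shows that a plaquette is vacant with probability $V_4\ge V^2/(1-\ell)$.

The edge $e$ lies in $z-2$ plaquettes. For each of them, the probability that it is a loop and that $e\in M$ is $2\lambda^4V_4$. These events are disjoint from each other and from $\{e\in M\cap M'\}$. This gives the second claim.
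\end{proof}

The probability $p$ is continuous in $\lambda$. It tends to $0$ as $\lambda\to0$ and to $1/z$ as $\lambda\to\infty$. We may therefore fix $\lambda$ so that
\[
p=\frac1{50}\quad(d=3),\qquad p=\frac1{2z^2}\quad(d\ge4).
\]

\begin{corollary}\label{loopnumbers}
If $d=3$, then
\[
V\ge0.79081,\qquad r\ge0.181305,\qquad s\ge0.020754,\qquad O\ge0.03081.
\]
If $d\ge4$, then $V\ge(1-\frac1{2z})^2$, $r\ge\frac1z-\frac1{2z^2}$ and $O\ge s\ge\frac1{2z^2}$.
\end{corollary}

\begin{proof}
For $d=3$ the lemma gives $2t+8t^2/0.98\le0.02$. Hence $t\le0.009623$ and $\ell\ge0.020754$, and so $V\ge0.88^2/0.979246$. The rest follows from \eqref{basic} and the definition of $r$. For $d\ge4$ use $V\ge(1-zp)^2$ and $2t\le p$, which gives $r\ge\sqrt{2pV}$.
\end{proof}

\section{The spin-1 SU(2) invariant model}\label{sec model}

We use the standard spin matrices in the basis $|1\rangle,|0\rangle,|{-1}\rangle$ of eigenvectors of $S^3$. Thus $S^1$ has nonnegative entries and $S^2$ is purely imaginary. Let $T^1,\dots,T^7$ be the matrices
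\[
S^1,\quad S^2,\quad S^3,\quad \{S^1,S^2\},\quad \{S^2,S^3\},\quad \{S^1,S^3\},\quad (S^1)^2-(S^2)^2,
\]
each divided by $\sqrt2$, and let $T^8=\sqrt{3/2}\,\big((S^3)^2-\frac23\big)$. These form an orthonormal basis of the traceless Hermitian matrices, and each is real or purely imaginary. Under rotations, the first three span a representation of spin 1 and the last five one of spin 2.

Put $A^\alpha_x=T^\alpha_x$ on even sites and $A^\alpha_x=\overline{T^\alpha_x}$ on odd sites. Define
\[
D^{(1)}_{xy}=\sum_{\alpha\le3}A_x^\alpha A_y^\alpha,\qquad
D^{(2)}_{xy}=\sum_{\alpha\ge4}A_x^\alpha A_y^\alpha,\qquad
D_{xy}=D^{(1)}_{xy}+D^{(2)}_{xy}.
\]
Let $\Pi$ be the exchange of two spins and let $Q=\sum_{i,j}|i,i\rangle\langle j,j|$. Completeness of the basis gives $D_{xx}=\frac83$ and, for $x\ne y$,
\begin{equation}\label{complete}
D_{xy}=\begin{cases}\Pi_{xy}-\frac13&\text{if }\|x-y\|\text{ is even},\\[2pt] Q_{xy}-\frac13&\text{if }\|x-y\|\text{ is odd}.\end{cases}
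\end{equation}

Conjugation by $U=\prod_{x\text{ odd}}e^{\ii\pi S_x^2}$ sends $S^i_x$ to $-\overline{S^i_x}$ on odd sites. It therefore sends $T^\alpha_x$ to $(-1)^{\|x\|}A^\alpha_x$ for $\alpha\le3$, and to $A_x^\alpha$ for $\alpha\ge4$. The operator $(\SxSy)^2-1$ is three times the singlet projection, and on an edge it is sent to $Q_{xy}$. Up to a constant, $H_\Lambda$ becomes
\begin{equation}\label{rotated}
\tilde H=-\sum_{\{x,y\}\in\mathcal E}h_{xy},\qquad h=aD^{(1)}+bD^{(2)},\qquad a=J_2-2J_1,\quad b=J_2.
\end{equation}
From now on we assume that $a,b\ge0$ and $J=\max(a,b)>0$. This is the range of couplings in the main theorem. We write $\langle\cdot\rangle$ for the Gibbs state of $\tilde H$.

By SU(2) invariance and the symmetries of the torus, there are functions $\sigma,\tau$ with $\sigma(0)=\tau(0)=1$ such that
\[
3\langle A^\alpha_xA^\alpha_y\rangle=\begin{cases}\sigma(x-y)&\text{if }\alpha\le3,\\ \tau(x-y)&\text{if }\alpha\ge4.\end{cases}
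\]
The summands in parts (a) and (b) of the main theorem are $\frac23\sigma(x)$ and $\frac29\tau(x)$ respectively. We also set
\[
\kappa(x)=\tfrac38\langle D_{0x}\rangle=\frac{3\sigma(x)+5\tau(x)}8,\qquad
\varphi=\begin{cases}\sigma&\text{if }J_1\le0,\\ \tau&\text{if }J_1>0.\end{cases}
\]
The values of these functions at a neighbour of the origin are written $\sigma_1,\tau_1,\kappa_1,\varphi_1$.

The next lemma compares matrices entry by entry, as in the correlation inequalities of Fr\"ohlich and Ueltschi \cite{FU}.

\begin{lemma}\label{compare}
If $J_1\le0$ then $0\le\tau\le\sigma$. If $J_1\ge0$ then $|\sigma|\le\tau$. In particular $0\le\kappa\le\varphi$, and $\sigma=\tau$ when $J_1=0$.
\end{lemma}

\begin{proof}
Let $J_1\le0$. On an edge, $h=b(Q-\frac13)+(a-b)D^{(1)}$ with $a\ge b$, and
\begin{equation}\label{Done}
2D^{(1)}=S^3\otimes S^3+R\otimes R+R^*\otimes R^*,\qquad R=|1\rangle\langle0|+|0\rangle\langle-1|.
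\end{equation}
The off-diagonal entries of $h$ are nonnegative, so all entries of $e^{-\beta\tilde H}$ are nonnegative. Since $T^7$ has nonnegative entries, $\tau\ge0$. Since the entries of $T^1$ are the absolute values of those of $T^6$, $\tau\le\sigma$.

Let $J_1\ge0$. We use $H_\Lambda$ itself, in the basis where $(S^i)_{jk}=-\ii\epsilon_{ijk}$. Up to a constant, the bracket in \eqref{ham} is then $J_1\Pi+(J_2-J_1)\sum_{i,j}|i,i\rangle\langle j,j|$. So $e^{-\beta H_\Lambda}$ has nonnegative entries in this basis. The entries of $-\{S^1,S^2\}$ are the absolute values of those of $S^3$, which gives $|\sigma|\le\tau$.
\end{proof}

\section{The random loop representation of the trial states}\label{sec rep}

Fix $o\in\{0,1\}$ and call the other two elements of $\{1,0,-1\}$ \emph{colours}. For a matching $M$, let $\psi_M$ be the tensor product of $\sum_{i\ne o}|i,i\rangle$ over the edges of $M$ and of $|o\rangle$ over the remaining sites. Let $\langle\cdot\rangle_o$ be the expectation in the normalisation of
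\[
\Psi_o=\sum_M\lambda^{|M|}\psi_M.
\]
Pair-flip states of this kind are familiar for spin $\frac12$, see for example \cite{Sa}. The use of loops to compute valence bond overlaps goes back to Sutherland \cite{Su}.

\begin{proposition}\label{trial}
On every edge,
\begin{description}
\item[(a)] $\langle D\rangle_o=V+2r+\frac32s+\frac12O-\frac13$ for $o=0,1$,
\item[(b)] $\langle D^{(1)}\rangle_1=\frac12(V+r-zp)+\frac58(O+s)$,
\item[(c)] $\langle D^{(2)}\rangle_0=V+r+s+\frac12O-\frac13$.
\end{description}
\end{proposition}

\begin{proof}
The overlap $\langle\psi_M,\psi_{M'}\rangle$ equals $2^{\#\text{loops}}$ if $M$ and $M'$ cover the same sites, and is zero otherwise. So diagonal observables are computed by sampling from $\PP$, putting $o$ on the vacant sites and colouring the loops uniformly. For distinct colours $i,j$, the spin pairs $(o,o)$, $(o,i)$, $(i,i)$, $(i,j)$ on $e=\{x,y\}$ have respective probabilities
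\[
V,\qquad\tfrac12(zp-O),\qquad\tfrac14(O+s),\qquad\tfrac14(O-s).
\]
There are three kinds of off-diagonal term.

First, $\sum_{i\ne o}|i,i\rangle\langle o,o|$ maps $\psi_M$ to $\psi_{M\cup\{e\}}$ if $x$ and $y$ are uncovered, and to zero otherwise. Its expectation is $p/\lambda=r$. By symmetry each colour contributes $r/2$.

Second, let $i\ne j$ be colours. The matrix element of $|i,i\rangle\langle j,j|$ between $\psi_M$ and $\psi_{M'}$ counts colourings of the loops that change colour exactly at $x$ and $y$, with colour $i$ on the $M$-edges at these sites. There are none unless $x$ and $y$ lie in one loop. In that case both arcs from $x$ to $y$ have odd length, so this loop has exactly one allowed colouring instead of two. The expectation is $s/2$.

Third, in the support of $\Psi_o$ each spin value occupies equally many even and odd sites. The operators $|1,0\rangle\langle0,-1|$ and $|0,1\rangle\langle-1,0|$ destroy this balance. They and their adjoints therefore have expectation zero.

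Adding up gives $\langle Q\rangle_o=V+2r+\frac12(O+s)+s$, which is (a). From \eqref{Done},
\[
2\langle D^{(1)}\rangle_1=V-(zp-O)+\tfrac14(O+s)+r+s,\qquad 2\langle D^{(1)}\rangle_0=s+2r.
\]
The first identity is (b). The second, together with (a), gives (c).
\end{proof}

\begin{corollary}\label{energy}
Suppose that $\beta J\ge10^4$.
\begin{description}
\item[(a)] If $d=3$, then $\kappa_1\ge0.32496$ or $\varphi_1\ge0.4049$.
\item[(b)] If $d\ge4$, then $\varphi_1\ge\frac14+\frac3{8z}-2\cdot10^{-5}$.
\end{description}
\end{corollary}

\begin{proof}
Proposition \ref{trial} and Corollary \ref{loopnumbers} give the following lower bounds.
\begin{center}
\begin{tabular}{llll}
\hline\hline
&$\langle D\rangle_o$&$\langle D^{(1)}\rangle_1$&$\langle D^{(2)}\rangle_0$\\
$d=3$&$0.86662$&$0.4582$&$0.67494$\\
$d\ge4$&$2/3+1/z$&$1/2-1/(4z)$&$2/3$\\
\hline\hline
\end{tabular}
\end{center}
In the Gibbs state, $D$, $D^{(1)}$ and $D^{(2)}$ have expectations $\frac83\kappa_1$, $\sigma_1$ and $\frac53\tau_1$. The entropy is at most $|\Lambda|\log3$, so the Gibbs variational principle gives
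\[
\langle h/J\rangle\ge\langle h/J\rangle_o-\frac{\log3}{d\beta J}\ge\langle h/J\rangle_o-4\cdot10^{-5}.
\]
If $J_1\le0$, then $h/J$ is a convex combination of $D$ and $D^{(1)}$, and we take $o=1$. If $J_1>0$, it is a convex combination of $D$ and $D^{(2)}$, and we take $o=0$. For at least one of the two operators in the combination, the Gibbs expectation is at least the tabulated value minus $4\cdot10^{-5}$. This proves (a).

For $d\ge4$ we find that $\kappa_1\ge\frac14+\frac3{8z}-2\cdot10^{-5}$ or $\varphi_1\ge0.399$. Since $\varphi_1\ge\kappa_1$, either alternative implies (b).
\end{proof}

\section{Correlation inequalities}\label{sec ineq}

For $k$ in the dual torus $\Lambda^*$, let $\hat\kappa(k)=\sum_xe^{-\ii k\cdot x}\kappa(x)$ and $\gamma(k)=\frac1d\sum_{i}\cos k_i$. For a polynomial $F$ write
\[
[F]_\kappa=\frac1{|\Lambda|}\sum_{k\in\Lambda^*}F(\gamma(k))\,\hat\kappa(k),
\]
and define $[F]_\varphi$ in the same way. Then $[\gamma^n]_\kappa$ is the mean of $\kappa$ at the endpoint of an $n$-step simple random walk from the origin. In particular $[1]_\kappa=1$, $[\gamma]_\kappa=\kappa_1$, and $[\gamma^n]_\kappa\ge0$ by Lemma \ref{compare}. For a family $Y=(Y^\alpha)$ of Hermitian operators we write $|Y|^2=\sum_{\alpha=1}^8(Y^\alpha)^2$.

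The first inequality refines Anderson's bound on the energy of a star \cite{A} (see \cite{JKKSW} for general local dimension). The refinement keeps track of the correlations between the leaves.

\begin{lemma}\label{star}
We have $\big|zA_0-\sum_{\|y\|=1}A_y\big|^2\ge2z(z-1)$. Consequently
\begin{equation}\label{starbound}
[\gamma^2]_\kappa\ge2\kappa_1-\frac14-\frac3{4z}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $E^{ij}=\sum_{\|y\|=1}|i\rangle\langle j|_y$ represent $\mathfrak{gl}_3$ on the neighbours of the origin. Let $C=\sum_{i,j}E^{ij}E^{ji}$ be the Casimir operator and let $N=\sum_{\|y\|=1}Q_{0y}$. By \eqref{complete},
\[
\Big|zA_0-\sum_{\|y\|=1}A_y\Big|^2=3z^2-2zN+C.
\]
The irreducible components are labelled by partitions $\nu=(\nu_1,\nu_2,\nu_3)$ of $z$. On such a component $C=\nu_1^2+\nu_2^2+\nu_3^2+2\nu_1-2\nu_3$.

The operators $E^{ij}-|j\rangle\langle i|_0$ give the tensor product with the dual of the defining representation, and their Casimir operator is $C+3-2N$. The highest weights in this product are obtained by lowering one entry $\nu_n$ by one. Comparing Casimir eigenvalues gives $N=\nu_n+3-n\le\nu_1+2$ on the corresponding component. Substituting $\nu_1=z-\nu_2-\nu_3$, we obtain
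\[
3z^2-2zN+C\ge2z(z-1)+2\nu_2(\nu_2-1)+2\nu_3(\nu_2+\nu_3-2).
\]
The last two terms are nonnegative for integers $\nu_2\ge\nu_3\ge0$. Taking expectations gives $[(1-\gamma)^2]_\kappa\ge\frac34(1-\frac1z)$, which is \eqref{starbound}.
\end{proof}

The second inequality allows arbitrary weights on both sublattices. It is the step that makes $d=3$ accessible.

\begin{lemma}\label{weighted}
For all real numbers $(v_y)_{y\ne0}$,
\begin{equation}\label{weightedbound}
\Big|A_0-\sum_{y\ne0}v_yA_y\Big|^2\ge2+3\sum_{y\ne0}(-1)^{\|y\|}v_y^2\,D_{0y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Tr_0$ and $\pt$ denote the partial trace and partial transpose at the origin. For any operator $Z\ge0$,
\begin{equation}\label{WH}
1\otimes\Tr_0Z-Z^\pt=\sum_{i<j}G_{ij}ZG_{ij}^*\ge0,\qquad G_{ij}=|i\rangle\langle j|_0-|j\rangle\langle i|_0.
\end{equation}
The identity is checked on matrix units. It expresses the complete positivity of the Werner--Holevo map \cite{WH}.

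Put $Y^\alpha=\sum_yv_yA_y^\alpha$ and $X=\sum_\alpha T_0^\alpha Y^\alpha=\sum_yv_yD_{0y}$. Both $X$ and $X^\pt$ are Hermitian. Operators at different sites commute, so
\[
\big((X^\pt)^2\big)^\pt-X^2=\sum_{\alpha,\alpha'}T_0^{\alpha'}T_0^{\alpha}\,[Y^\alpha,Y^{\alpha'}]
=\sum_yv_y^2\Big(\big((D_{0y}^\pt)^2\big)^\pt-D_{0y}^2\Big).
\]
We have $\Pi^\pt=Q$, $\Pi^2=1$ and $Q^2=3Q$. By \eqref{complete}, the last bracket is therefore $3\Pi_{0y}-1$ for even $y$ and $1-3Q_{0y}$ for odd $y$. So the whole sum equals
\[
\Delta:=3\sum_y(-1)^{\|y\|}v_y^2D_{0y}.
\]
Applying \eqref{WH} to $Z=(X^\pt+\frac13)^2$ gives $|Y|^2+\frac13\ge(X+\frac13)^2+\Delta$. Hence
\[
|A_0-Y|^2=\tfrac83-2X+|Y|^2\ge2+\big(X-\tfrac23\big)^2+\Delta\ge2+\Delta.\qedhere
\]
\end{proof}

For $d=3$ we combine the two lemmas into a bound for the polynomial
\begin{equation}\label{g}
g(\gamma)=(\gamma^2+0.47\gamma-0.06)^2\,(0.0144\gamma^2+0.0945\gamma+0.2443).
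\end{equation}

\begin{corollary}\label{sextic}
If $d=3$, then $[g]_\kappa\ge2.4258\,\kappa_1-0.68037$.
\end{corollary}

\begin{proof}
Define $f$ and the weights $v_y$ by
\[
f(\gamma)=1-0.6\gamma-0.45\big(\gamma^2-\tfrac16\big)-0.12\big(\gamma^3-\tfrac5{12}\gamma\big)=1-\sum_{y\neq0}v_ye^{\ii k\cdot y}.
\]
The three subtracted terms are supported on $\|y\|=1,2,3$ respectively. Up to lattice symmetries, $v_y=0.1$ at $(1,0,0)$, $v_y=0.025$ at $(1,1,0)$ and $v_y=0.0125$ at $(2,0,0)$. For $\|y\|=3$ we have $0\le v_y\le\frac1{300}$. The expectation of \eqref{weightedbound} reads
\[
[f^2]_\kappa\ge\tfrac34+3\sum_y(-1)^{\|y\|}v_y^2\kappa(y).
\]
We know that $\kappa\ge0$, and $\Pi\le1$ gives $\kappa(2,0,0)\le\frac14$. The contributions of the three shells thus satisfy
\begin{align*}
3\sum_{\|y\|=1}v_y^2\kappa(y)&=0.18\,[\gamma]_\kappa,\\
3\sum_{\|y\|=2}v_y^2\kappa(y)&=0.03375\,[\gamma^2-\tfrac16]_\kappa-0.0028125\,\kappa(2,0,0)\\
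&\ge0.03375\,[\gamma^2-\tfrac16]_\kappa-0.000703125,\\
3\sum_{\|y\|=3}v_y^2\kappa(y)&\le0.0012\,[\gamma^3-\tfrac5{12}\gamma]_\kappa.
\end{align*}
It follows that $[P]_\kappa\ge0$, where
\[
P=f^2-\tfrac34+0.18\gamma-0.03375\big(\gamma^2-\tfrac16\big)+0.000703125+0.0012\big(\gamma^3-\tfrac5{12}\gamma\big).
\]
The exact coefficients of $P$ and $g$ are as follows.
\begin{center}
\begin{tabular}{lll}
\hline\hline
&$\phantom{-}P$&$\phantom{-}g$\\
$1$&$\phantom{-}0.411953125$&$\phantom{-}0.00087948$\\
$\gamma$&$-1.003$&$-0.01343832$\\
$\gamma^2$&$-0.69875$&$\phantom{-}0.01937191$\\
$\gamma^3$&$\phantom{-}0.2382$&$\phantom{-}0.23836489$\\
$\gamma^4$&$\phantom{-}0.3345$&$\phantom{-}0.33458296$\\
$\gamma^5$&$\phantom{-}0.108$&$\phantom{-}0.108036$\\
$\gamma^6$&$\phantom{-}0.0144$&$\phantom{-}0.0144$\\
\hline\hline
\end{tabular}
\end{center}
In degrees three and higher the coefficients of $g-P$ are nonnegative. Therefore
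\[
[g]_\kappa\ge[g-P]_\kappa\ge-0.411073645+0.98956168\,\kappa_1+0.71812191\,[\gamma^2]_\kappa.
\]
Inserting $[\gamma^2]_\kappa\ge2\kappa_1-\frac38$ from \eqref{starbound} finishes the proof.
\end{proof}

\section{Occurrence of N\'eel and nematic order}\label{sec order}

\subsection{Setting and results}

We write $\int$ for the normalised integral over $k\in[-\pi,\pi]^d$, and put
\[
m_L=\frac1{|\Lambda|}\sum_{x\in\Lambda}\varphi(x),\qquad W_i=\int\frac{\gamma^{2i}}{\sqrt{1-\gamma^2}}.
\]

\begin{theorem}\label{bounds}
Let $d\ge3$, $a,b\ge0$ and $J=\max(a,b)>0$. As $L\to\infty$ through even values,
\begin{equation}\label{first}
m_L+\frac1{\beta J}\ge\frac23\varphi_1-\frac1{3z}-\frac13\Big(\frac14W_0+2W_1\Big)^2-o(1).
\end{equation}
If $d=3$, then also
\begin{equation}\label{second}
m_L+\frac1{\beta J}\ge\frac{2.4258\,\kappa_1-0.68037-0.0882\sqrt{9\kappa_1/2}}{0.7022}-o(1).
\end{equation}
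\end{theorem}

The following estimates are proved in Section \ref{sec integrals}.

\begin{lemma}\label{integrals}
For all $d\ge3$ we have $\int(1-\gamma)^{-1}<2$. If $d=3$, then
\[
W_0\le1.1568,\qquad W_1\le0.2540,\qquad W_2\le0.1308,\qquad W_3\le0.0875.
\]
If $d\ge4$, then $W_0\le1.1254$ and $W_1\le0.1982$.
\end{lemma}

\begin{proof}[Proof of the main theorem]
By Corollary \ref{energy}, for each $L$ one of the following cases occurs.
\begin{itemize}
\item $d=3$ and $\kappa_1\ge0.32496$. The fraction in \eqref{second} increases with $\kappa_1$ in this range. It is therefore at least $(0.10791-0.10666)/0.7022>0.0017$.
\item $d=3$ and $\varphi_1\ge0.4049$. The main term in \eqref{first} is at least
$\frac23(0.4049)-\frac1{18}-\frac13(0.7972)^2>0.0025$.
\item $d\ge4$. The main term in \eqref{first} is at least
$\frac16-\frac1{12z}-2\cdot10^{-5}-\frac13(0.6778)^2>0.003$.
\end{itemize}
Since $1/(\beta J)\le10^{-4}$, we obtain $\liminf m_L\ge0.0016$. The averages in parts (a) and (b) equal $\frac23m_L$ and $\frac29m_L$, and the claims follow.
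\end{proof}

\subsection{Proof of Theorem \ref{bounds}}

\textbf{The infrared bound.} Let $B=T^3$ if $J_1\le0$ and $B=T^8$ if $J_1>0$. In both cases $B$ is real and diagonal, the coefficient of $B\otimes B$ in $h$ is $J$, and
\[
\hat\varphi(k)=\frac3{|\Lambda|}\langle\hat B_k^*\hat B_k\rangle,\qquad \hat B_k=\sum_xe^{-\ii k\cdot x}B_x.
\]
Let $C^\alpha$ be whichever of $T^\alpha$ and $\ii T^\alpha$ is real. Then $h=\sum_\alpha j_\alpha\,C^\alpha\otimes C^\alpha$ with $j_\alpha\in\{a,b\}$. Up to real one-site terms,
\[
\tilde H=\frac12\sum_{\{x,y\}\in\mathcal E}\sum_\alpha j_\alpha(C^\alpha_x-C^\alpha_y)^2.
\]
We use two standard facts about Hamiltonians of this form, with real $C^\alpha$ and $j_\alpha\ge0$, on an even torus \cite{DLS,FILS}; see also \cite{L1}.

The first is reflection positivity, which implies $\langle C_x^\alpha C_y^\alpha\rangle\ge0$ on every edge. In particular $\sigma_1\ge0$.

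The second is Gaussian domination. It states that the partition function does not increase when $B_x-B_y$ is replaced by $B_x-B_y+\eta_x-\eta_y$ in the squares, for any real field $\eta$. Expanding to second order in $\eta$ gives, for $k\ne0$,
\begin{equation}\label{duhamel}
(\hat B_k,\hat B_k)\le\frac{|\Lambda|}{J\varepsilon(k)},\qquad\varepsilon(k)=z(1-\gamma(k)).
\end{equation}
Here $(F,F)=\int_0^\beta\langle F^*e^{-u\tilde H}Fe^{u\tilde H}\rangle\,\mathrm du$ is the Duhamel product. We also use the Falk--Bruch inequality \cite{FB,DLS} in the form
\begin{equation}\label{FB}
\tfrac12\langle F^*F+FF^*\rangle\le\tfrac12\sqrt{(F,F)\,\langle[F^*,[\tilde H,F]]\rangle}+\tfrac1\beta(F,F).
\end{equation}

\textbf{The double commutator.} Suppose that a term $h'$ of $h_{xy}$ commutes with $B_x\mp B_y$. Its contribution to $[\hat B_k^*,[\tilde H,\hat B_k]]$ is then
\[
|1\pm e^{\ii k\cdot(x-y)}|^2\,[B_x,[B_x,h']].
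\]
When $h'$ is a combination of $D^{(1)}$ and $D^{(2)}$, SU(2) invariance lets us compute the expectation by averaging $B_x$ over the $A_x^\alpha$ of its multiplet.

The map $\sum_{\alpha\le3}[T^\alpha,[T^\alpha,\cdot\,]]$ is half the SU(2) Casimir operator. It equals $1$ on the spin-1 multiplet and $3$ on the spin-2 multiplet. The sum over all eight $\alpha$ equals $6$ on traceless matrices. So the sum over $\alpha\ge4$ equals $5$ and $3$ on the two multiplets respectively.

If $J_1\le0$, then $h$ commutes with $B_x-B_y$. Using $b\le a=J$ and $\tau_1\ge0$, we get
\[
\frac{\langle[\hat B_k^*,[\tilde H,\hat B_k]]\rangle}{|\Lambda|}=\frac{a\sigma_1+5b\tau_1}3\,\varepsilon(k+\pi)\le J\,\frac{\sigma_1+5\tau_1}3\,\varepsilon(k+\pi).
\]
If $J_1>0$, put $\vartheta=J_1/J_2$ and write
\[
h=J(1-\vartheta)\big(D^{(2)}+D^{(1)}\big)+J\vartheta\big(D^{(2)}-D^{(1)}\big).
\]
The operator $D^{(2)}+D^{(1)}=Q-\frac13$ commutes with $B_x-B_y$. The operator $D^{(2)}-D^{(1)}$ is the conjugate of $\Pi-\frac13$ by $U$, so it commutes with $B_x+B_y$. Using $\sigma_1\ge0$, we get
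\begin{align*}
\frac{\langle[\hat B_k^*,[\tilde H,\hat B_k]]\rangle}{|\Lambda|}&=J(1-\vartheta)(\tau_1+\sigma_1)\,\varepsilon(k+\pi)+J\vartheta(\tau_1-\sigma_1)\,\varepsilon(k)\\
&\le J(\tau_1+\sigma_1)\big((1-\vartheta)\varepsilon(k+\pi)+\vartheta\varepsilon(k)\big).
\end{align*}

Set $\vartheta=0$ when $J_1\le0$, and define
\[
\omega=\sqrt{\frac{1+\gamma}{1-\gamma}},\qquad c=\sqrt{6\kappa_1-\tfrac32\varphi_1}.
\]
Note that $c^2=\frac34(\sigma_1+5\tau_1)$ if $J_1\le0$, and $c^2=\frac94(\sigma_1+\tau_1)$ if $J_1>0$. In both cases \eqref{duhamel} and \eqref{FB} give
\begin{equation}\label{IR}
\hat\varphi(k)\le c\,\sqrt{(1-\vartheta)\omega^2+\vartheta}+\frac3{\beta Jz(1-\gamma)},\qquad k\ne0.
\end{equation}

\textbf{The sum rules.} Call a polynomial $F$ \emph{admissible} if $F\ge0$ on $[-1,1]$ and $F(\gamma(k))$ has nonnegative Fourier coefficients. Such a polynomial satisfies $F\le F(1)$ on $[-1,1]$, and $\int F\gamma^n\ge0$ for all $n$. We claim that
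\begin{equation}\label{sumrule}
[F]_\varphi\le F(1)\Big(m_L+\frac1{\beta J}\Big)+c\int F\omega+o(1).
\end{equation}
The term $k=0$ of $[F]_\varphi$ is $F(1)m_L$. We apply \eqref{IR} to the other terms, and the resulting Riemann sums converge because $d\ge3$. By Lemma \ref{integrals}, the last term of \eqref{IR} contributes at most $F(1)/(\beta J)$. For the first term we use
\[
\sqrt{(1-\vartheta)\omega^2+\vartheta}\le\frac{(2-\vartheta)\omega^2+\vartheta}{2\omega}=\omega-\frac{\vartheta\gamma}{\sqrt{1-\gamma^2}}.
\]
Expanding in powers of $\gamma$ shows that $\int F\gamma(1-\gamma^2)^{-1/2}\ge0$. This proves \eqref{sumrule}.

First take $F=(\gamma+\frac12)^2$. It is admissible, with $F(1)=\frac94$ and $\Gamma:=\int F\omega=\frac14W_0+2W_1$. By Lemmas \ref{compare} and \ref{star},
\[
[F]_\varphi\ge[\gamma^2]_\kappa+\varphi_1+\frac14\ge2\kappa_1+\varphi_1-\frac3{4z}=\frac{c^2}3+\frac32\varphi_1-\frac3{4z}.
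\]
Since $\frac13c^2-\Gamma c\ge-\frac34\Gamma^2$, the bound \eqref{sumrule} yields \eqref{first}.

Now let $d=3$ and take $F=g$ from \eqref{g}. This is nonnegative on $[-1,1]$. Each of its factors has nonnegative Fourier coefficients, because $\gamma$ and $\gamma^2-\frac16$ do. So $g$ is admissible, and Lemma \ref{compare} gives
\[
[g]_\varphi\ge[g]_\kappa,\qquad c^2\le\tfrac92\kappa_1.
\]
Moreover $g(1)\le0.7022$, and by Lemma \ref{integrals}
\[
\int g\omega=0.00087948\,W_0+0.00593359\,W_1+0.57294785\,W_2+0.122436\,W_3\le0.0882.
\]
Combining \eqref{sumrule} with Corollary \ref{sextic} gives \eqref{second}. \qed

\subsection{Proof of Lemma \ref{integrals}}\label{sec integrals}

Let $\mu_n=\int\gamma^{2n}$ and $b_n=4^{-n}\binom{2n}n$. Then
\[
W_i=\sum_{n\ge i}b_{n-i}\,\mu_n,\qquad\int(1-\gamma)^{-1}=\sum_{n\ge0}\mu_n.
\]
The sequence $(n+\frac14)b_n^2$ increases to $1/\pi$, so $b_n\le(\pi(n+\frac14))^{-1/2}$.

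Let $d=3$. Counting closed walks gives $\mu_n=b_nq_n$, where $9^nq_n$ is the sum of the squares of the trinomial coefficients of order $n$. For $n=0,\dots,6$ these sums are $1$, $3$, $15$, $93$, $639$, $4653$, $35169$. They obey the classical recurrence (see \cite{BNSW})
\[
9(n+1)^2q_{n+1}=(10n^2+10n+3)\,q_n-n^2q_{n-1}.
\]
We claim that $q_n/q_{n-1}\le\frac{4n-3}{4n+1}$ for $n\ge2$. There is equality at $n=2$. If the claim holds at $n$, then
\begin{align*}
9(n+1)^2\,\frac{q_{n+1}}{q_n}&\le10n^2+10n+3-n^2\,\frac{4n+1}{4n-3}\\
&=9(n+1)^2\,\frac{4n+1}{4n+5}-\frac{18}{(4n-3)(4n+5)},
\end{align*}
so it holds at $n+1$. Thus $(n+\frac14)q_n\le6.25\,q_6<0.4137$ for $n\ge6$.

Since $0.4137/\pi<0.1317$, convexity gives, for $0\le i\le3$,
\[
\sum_{n\ge7}b_{n-i}\,\mu_n\le0.1317\int_{6.75}^\infty\frac{\mathrm du}{u^{3/2}(u-i)^{1/2}}=\frac{0.2634}{6.75+\sqrt{6.75\,(6.75-i)}}.
\]
Rounding upwards, we obtain the following values, whose sums give the stated bounds.
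\begin{center}
\begin{tabular}{lllll}
\hline\hline
&$W_0$&$W_1$&$W_2$&$W_3$\\
terms with $n\le6$&$1.13726$&$0.23364$&$0.10951$&$0.06512$\\
terms with $n\ge7$&$0.01952$&$0.02030$&$0.02123$&$0.02236$\\
\hline\hline
\end{tabular}
\end{center}
In the same way, $\sum_n\mu_n\le1.34+0.19<2$.

Each $\mu_n$ is nonincreasing in $d$. This follows from Jensen's inequality, because an average of $d+1$ cosines is the mean of the averages obtained by omitting one of them. Between $d=3$ and $d=4$, $\mu_1$ falls from $\frac16$ to $\frac18$ and $\mu_2$ falls from $\frac5{72}$ to $\frac{21}{512}$. These two changes alone lower $W_0$ by more than $0.0314$ and $W_1$ by more than $0.0558$. This gives the bounds for $d\ge4$. \qed

\end{document}
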